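# Fredholm determinants, Schlesinger equations, and partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Borodin and Deift that the Fredholm determinant of the continuous ${}_2F_1$ kernel solves the Painlevé VI equation and, on several intervals, is a Jimbo–Miwa–Ueno $\tau$-function. The proof rests on a partial fraction identity and integration by parts. It needs neither a Riemann–Hilbert problem nor a search for first integrals.

**Contents**

Introduction
1. The continuous ${}_2F_1$ kernel and its linear system
2. General setting. The resolvent kernel
3. Schlesinger equations and the $\tau$-function
4. Painlevé VI

Appendix. Fredholm's formulas

References

## Introduction

For $x,y>\frac12$ let

$$K(x,y)=\sqrt{\psi(x)\psi(y)}\ \frac{u_1(x)u_2(y)-u_2(x)u_1(y)}{x-y}. \tag{0.1}$$

Here, with $\mathfrak s=z+z'+w+w'$ and $\zeta=(\frac12-x)^{-1}$,

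$$\begin{aligned}
\psi(x)&=\frac{\sin\pi z\,\sin\pi z'}{\pi^2}\,(x-\tfrac12)^{-z-z'}(x+\tfrac12)^{-w-w'},\\
u_1(x)&=(1-\zeta)^{w'}\,{}_2F_1(z+w',z'+w';\mathfrak s;\zeta),\\
u_2(x)&=-\gamma\,\zeta(1-\zeta)^{w'}\,{}_2F_1(z+w'+1,z'+w'+1;\mathfrak s+2;\zeta),\\
\gamma&=\frac{\Gamma(z+w+1)\Gamma(z+w'+1)\Gamma(z'+w+1)\Gamma(z'+w'+1)}{\Gamma(\mathfrak s+1)\Gamma(\mathfrak s+2)}.
\end{aligned}$$

This is the *continuous ${}_2F_1$ kernel*, found by Borodin and Olshanski [BO] in the harmonic analysis on $U(\infty)$. Our subject is the main theorem of Borodin and Deift [BD, Theorem 7.1]: the logarithmic derivative of $D(s)=\det(1-K|_{(s,+\infty)})$ gives a solution of the $\sigma$-form of Painlevé VI.

Results of this kind go back to the work of Jimbo, Miwa, Môri and Sato [JMMS] on the sine kernel. Tracy and Widom [TW] derived a nonlinear system for every kernel of the form (0.1) whose entries satisfy a traceless linear system with rational coefficients. Palmer [Pal] identified it with the equations of isomonodromic deformation. For the Jacobi kernel the method of [TW] stopped at a third order equation, and Painlevé VI was reached by Haine and Semengue [HS].

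The proof in [BD] multiplies the solutions of two Riemann–Hilbert problems and analyzes the product at each singular point. The theorem can also be recovered from the general determinant formula of Gavrylenko and Lisovyy [GL]. The simplest proof we know of is Lisovyy's [Li, §5]. It takes the nonlinear system of [TW, §II] as its input, exhibits two first integrals, evaluates them at the singular endpoint, and eliminates the unknowns. It treats one interval, and the case $w=w'$ requires a second computation.

Our proof starts from the integral equation itself. Write $K(x,y)=g(y)f(x)/(x-y)$ with a column $f$ and a row $g$, and let $F=(1-K)^{-1}f$.

**Step 1.** Partial fractions show that $1-K$ sends $F(x)/(x-b)$ to $Y(b)f(x)/(x-b)$, where $Y(b)$ is an invertible matrix independent of $x$.

**Step 2.** Integration by parts shows that $(1-K)F'$ is a combination of such fractions. Hence $F$ solves a Fuchsian system. Its residues at $\pm\frac12$ are those of the system for $f$, conjugated by $Y(\pm\frac12)$, and the sum of all residues is unchanged.

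**Step 3.** Painlevé VI is the formula for the trace of the square of a triangular $2\times2$ matrix built from the residues.

No first integral has to be found, since the conserved quantities appear as eigenvalues of conjugate matrices and as the sum of the residues. No boundary condition is used, and there are no exceptional cases. Steps 1 and 2 work equally for several intervals and for matrices of any size, so they also give the $\tau$-function theorem [BD, Corollary 6.6].

The ingredients have the following sources. The matrix $Y$ and the formulas for $Y^{-1}$ and the resolvent are those of Its, Izergin, Korepin and Slavnov [IIKS]; see also [HI, §1b]. The integration by parts is the commutator with $d/dx$ of [TW], and Step 1 is the analog for $(x-b)^{-1}$ of their recursion for $(1-K)^{-1}x^kf$. Systems like that of Step 2 are obtained in [Pal], [HI] and [BD] from Liouville's theorem. Step 3 is a form of the squaring argument of Okamoto and of Jimbo and Miwa [JM, Appendix C]. Our contribution is the direct passage from the integral equation to the conjugated residues.

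In §1 we record the properties of the kernel. Steps 1 and 2 occupy §2, the $\tau$-function is identified in §3, and Step 3 is in §4. The Appendix recalls the classical Fredholm theory that we use.

## 1. The continuous ${}_2F_1$ kernel and its linear system

As in [BD], we call the parameters *admissible* if $\mathfrak s>-1$, $\mathfrak s\neq0$, and each of the pairs $(z,z')$, $(w,w')$ is either nonreal and complex conjugate or lies in an interval $(k,k+1)$, $k\in\mathbb Z$. Then $\gamma$ is finite and nonzero. Put

$$\theta_+=\frac{z-z'}2,\qquad \theta_-=\frac{w-w'}2,\qquad \nu=\frac{\mathfrak s}2 .$$

The kernel extends to $\mathfrak X=\mathbb R\setminus\{\pm\frac12\}$ as follows. The column $u=(u_1,u_2)^t$ is holomorphic off $[-\frac12,\frac12]$. Let $\psi=c\,|x-\frac12|^{-z-z'}|x+\frac12|^{-w-w'}$, where $c$ is as above for $x>\frac12$, equals $1$ for $|x|<\frac12$, and equals $\sin\pi w\sin\pi w'/\pi^2$ for $x<-\frac12$. Set

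$$\begin{aligned}
f&=\sqrt\psi\,u, & g&=(f_2,-f_1), & |x|&>\tfrac12,\\
f&=\sqrt\psi\ \frac{u(x+i0)-u(x-i0)}{2\pi i}, & g&=(-f_2,f_1), & |x|&<\tfrac12,
\end{aligned}$$

and $K(x,y)=g(y)f(x)/(x-y)$. The formulas of [BD, §2] are these, with the jump written out by Kummer's connection formula. Only $x>\frac12$ matters for Painlevé VI.

**Lemma 1.1.** *We have $f'=Af$ and $g'=-gA$ with*

$$A(x)=\frac{A_+}{x-\frac12}+\frac{A_-}{x+\frac12},$$

*where $A_\pm$ are nonzero matrices with eigenvalues $\theta_\pm,-\theta_\pm$, and $A_++A_-=\operatorname{diag}(-\nu,\nu)$. Away from $\pm\frac12$, the vectors $f,g$ are $O((1+|x|)^{-\nu})$, and $K$ and its first derivatives are $O\big((1+|x|)^{-1-\nu}(1+|y|)^{-1-\nu}\big)$.*

*Proof.* Let $p=z+w'$, $q=z'+w'$, and

$$U={}_2F_1(p,q;\mathfrak s;\zeta),\quad V=\zeta\,{}_2F_1(p+1,q+1;\mathfrak s+2;\zeta),\quad W={}_2F_1(p+1,q+1;\mathfrak s+1;\zeta).$$

Comparing Taylor coefficients gives the classical relations

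$$\frac{dU}{d\zeta}=\frac{pq}{\mathfrak s}\,W,\qquad \frac{dV}{d\zeta}+\frac{\mathfrak s}{\zeta}V=(\mathfrak s+1)W,\qquad (1-\zeta)W=U-\mu V,$$

where $\mu=\frac{(\mathfrak s-p)(\mathfrak s-q)}{\mathfrak s(\mathfrak s+1)}$. Since $d\zeta/dx=\zeta^2=(1-\zeta)/(x^2-\frac14)$, they say that

$$\frac d{dx}\binom UV=\left(\frac{P+\operatorname{diag}(0,\mathfrak s)}{x-\frac12}-\frac{P}{x+\frac12}\right)\binom UV,\qquad P=\binom{pq/\mathfrak s}{\mathfrak s+1}\,(1,\,-\mu).$$

The matrix $P$ has rank one and trace $p+q-\mathfrak s$. So the two residues have eigenvalues $p,q$ and $0,\mathfrak s-p-q$, and neither is scalar.

On each component of $\mathfrak X$, the vector $f$ is a constant diagonal matrix times $\rho\,(U,V)^t$, or a combination of the two boundary values of this product, where

$$\rho=|x-\tfrac12|^{-(p+q)/2}\,|x+\tfrac12|^{(p+q-\mathfrak s)/2}.$$

The diagonal matrix is always proportional to $\operatorname{diag}(1,-\gamma)$, and the factor $\rho$ makes both residues traceless. This gives the system for $f$. The system for $g$ follows from $\operatorname{tr}A=0$.

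The estimates are immediate unless $x$ and $y$ are both large. In that case put $\eta=(\frac12-y)^{-1}$. Then $x-y=(\zeta-\eta)/\zeta\eta$, so $K(x,y)$ is $\sqrt{\psi(x)\psi(y)}\,\zeta\eta$ times a function holomorphic near $\zeta=\eta=0$. ∎

Let $J$ be a finite union of possibly infinite intervals with disjoint closures, $\overline J\subset\mathfrak X$. Write $D(J)=\det(1-K|_J)$. This is a real-analytic function of the finite endpoints (see the Appendix).

The next proposition only excludes poles of $d\ln D$; the derivation of the differential equations does not depend on it. It uses the meaning of the kernel [BO, Theorem 10.1]: *for admissible parameters there is a point process on $\mathfrak X$ with correlation functions $\det[K(x_i,x_k)]$.*

**Proposition 1.2.** *For admissible parameters, $D(J)>0$.*

*Proof.* By inclusion–exclusion, $D(J)$ is the probability that $J$ contains no particle. If it vanishes for $J$, it vanishes for all larger sets, hence for an open set of endpoints. By analyticity it then vanishes under any deformation of the endpoints. But $D\to1$ when the bounded intervals shrink to points and the unbounded ones recede to infinity. ∎

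## 2. General setting. The resolvent kernel

Now let $\mathfrak X\subset\mathbb R$ be any open set, and let $b_1,\dots,b_n$ be distinct points of $\mathbb C\setminus\mathfrak X$. Let $f$ be a column and $g$ a row of $N$ functions on $\mathfrak X$, and put

$$K(x,y)=\frac{g(y)f(x)}{x-y}.$$

Take $J$ as above, with finite endpoints $a_1,\dots,a_m$. Set $\varepsilon_j=1$ at a left endpoint and $\varepsilon_j=-1$ at a right endpoint. We make three assumptions.

1. $gf=0$, $f'=Af$ and $g'=-gA$, where $A(x)=\sum_k A_k/(x-b_k)$.
2. If $J$ is unbounded, there is $\delta>0$ such that near $\overline J$ the vectors $f,g$ are $O(|x|^{-\delta})$ at infinity, and $K$ and its first derivatives are $O(r(x)r(y))$ with $r(x)=(1+|x|)^{-1-\delta}$.
3. $D(J)\ne0$.

By §1, the ${}_2F_1$ kernel satisfies them when $\mathfrak s>0$.

All integrals below are over $J$. Kernels act entrywise, from the left by $Kv(x)=\int K(x,t)v(t)\,dt$ and from the right by $vK(y)=\int v(t)K(t,y)\,dt$. Let $R(x,y)$, $x,y\in\mathfrak X$, be the resolvent kernel, so that $1+R=(1-K)^{-1}$. Put

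$$F=(1+R)f,\qquad G=g(1+R).$$

By (2), the functions $F-f$, $G-g$ and $F'$ are $O(r)$, so every integral below converges absolutely. Since $G(1-K)=g$, a column $v=O(r)$ satisfies

$$\int \big((1-K)v\big)\,G=\int v\,g. \tag{2.1}$$

For $b\notin\overline J$ define the matrices

$$Y(b)=I-\int\frac{F(t)g(t)}{t-b}\,dt,\qquad Z(b)=I+\int\frac{f(t)G(t)}{t-b}\,dt .$$

**Lemma 2.1.** *We have $Z(b)=Y(b)^{-1}$ and*

$$(1+R)\frac{f}{x-b}=\frac{Z(b)F(x)}{x-b},\qquad R(x,a_j)=\frac{G(a_j)F(x)}{x-a_j}. \tag{2.2}$$

*Proof.* The identity $\frac1{t-b}=\frac1{x-b}+\frac{x-t}{(x-b)(t-b)}$ gives

$$(1-K)\frac F{x-b}=\frac1{x-b}\left(F-KF-\int\frac{F(t)g(t)}{t-b}\,dt\ f(x)\right)=\frac{Y(b)f(x)}{x-b}.$$

Taking $v=F/(x-b)$ in (2.1), we get $Y(Z-I)=I-Y$, that is, $YZ=I$. The first formula in (2.2) follows.

For $y\in\mathfrak X\setminus\overline J$, the equation $G=g+GK$ reads $G(y)=g(y)Z(y)$. Hence

$$R(x,y)=(1+R)\frac{g(y)f}{x-y}=\frac{g(y)Z(y)F(x)}{x-y}=\frac{G(y)F(x)}{x-y}.$$

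Now let $y\to a_j$. ∎

Since $R$ is continuous, (2.2) implies

$$G(a_j)F(a_j)=0,\qquad R(a_j,a_j)=G(a_j)F'(a_j). \tag{2.3}$$

Define

$$B_k=Y(b_k)\,A_k\,Y(b_k)^{-1},\qquad C_j=\varepsilon_jF(a_j)G(a_j).$$

By (2.3), $C_j^2=0$.

**Proposition 2.2.** *We have*

$$F'(x)=\left(\sum_k\frac{B_k}{x-b_k}+\sum_j\frac{C_j}{x-a_j}\right)F(x), \tag{2.4}$$

$$\sum_kB_k+\sum_jC_j=\sum_kA_k. \tag{2.5}$$

*Proof.* By (1),

$$(\partial_x+\partial_t)K(x,t)=g(t)\,\frac{A(x)-A(t)}{x-t}\,f(x)=-\sum_k\frac{g(t)A_kf(x)}{(t-b_k)(x-b_k)}.$$

Differentiate $F=f+KF$, write $\partial_x=(\partial_x+\partial_t)-\partial_t$ under the integral, and integrate the $\partial_t$ term by parts. With $Y_k=Y(b_k)$, the result is

$$(1-K)F'=\sum_k\frac{Y_kA_kf(x)}{x-b_k}+\sum_j\varepsilon_jK(x,a_j)F(a_j). \tag{2.6}$$

Applying $1+R$ and using (2.2) gives (2.4).

Next, (2.1) with $v=F'$ turns (2.6) into

$$\int F'g=\sum_kY_kA_k(Y_k^{-1}-I)+\sum_j\varepsilon_jF(a_j)\big(G(a_j)-g(a_j)\big).$$

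On the other hand, integration by parts and $g'=-gA$ give

$$\int F'g=\sum_k(I-Y_k)A_k-\sum_j\varepsilon_jF(a_j)g(a_j).$$

Equating the two expressions gives (2.5). ∎

## 3. Schlesinger equations and the $\tau$-function

To list all poles of (2.4) together, put $a_{m+k}=b_k$ and $C_{m+k}=B_k$. Write $\partial_j=\partial/\partial a_j$ for $j\le m$.

**Theorem 3.1.** *Under (1)–(3), for $j\le m$ and $l\le m+n$, $l\neq j$,*

$$\partial_jC_l=\frac{[C_j,C_l]}{a_j-a_l},\qquad \partial_jC_j=-\sum_{l\ne j}\frac{[C_j,C_l]}{a_j-a_l}, \tag{3.1}$$

$$\partial_j\ln D(J)=\sum_{l\ne j}\frac{\operatorname{tr}C_jC_l}{a_j-a_l}. \tag{3.2}$$

*In other words, the residues solve the Schlesinger equations, and $D(J)$ is their $\tau$-function in the sense of* [JMU].

*Proof.* By (A.2) and (2.3), $\partial_j\ln D=\varepsilon_jG(a_j)F'(a_j)$. Multiply (2.4) on the left by $\varepsilon_jG(a_j)$. The term with $C_j$ disappears, because $G(a_j)C_j=0$. Letting $x\to a_j$ gives (3.2).

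For another endpoint $a_l$, formulas (A.3) and (2.2) give

$$\partial_jF(a_l)=\frac{C_jF(a_l)}{a_j-a_l},\qquad \partial_jG(a_l)=-\frac{G(a_l)C_j}{a_j-a_l}.$$

Applied to the definition of $Z$, they give

$$\partial_jZ(b)=-\varepsilon_j\Big[(1+R)\frac f{x-b}\Big]_{x=a_j}G(a_j)=-\frac{Z(b)\,C_j}{a_j-b}.$$

Since $C_l=\varepsilon_lF(a_l)G(a_l)$ and $B_k=Z(b_k)^{-1}A_kZ(b_k)$, the first equation in (3.1) follows. The second follows from the first and (2.5). ∎

Combining this with §1, we obtain [BD, Corollary 6.6] without its restrictions $|z+z'|<1$, $|w+w'|<1$.

**Corollary 3.2.** *For the ${}_2F_1$ kernel with admissible parameters and $\mathfrak s>0$, the determinant $D(J)$ is the $\tau$-function of a solution of (3.1). The residues at $\frac12$ and $-\frac12$ are conjugate to $A_+$ and $A_-$, those at the endpoints are nilpotent, and the sum of all residues is $\operatorname{diag}(-\nu,\nu)$.*

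**Remarks 3.3.** 1. The nilpotent residues in Corollary 3.2 are nonzero, as [BD] also assert. Indeed, if $F(a_j)=0$, then (2.4) is regular at $a_j$, so $F$ vanishes near $a_j$. Since $F=Yf$ off $\overline J$, so does $f$. This is impossible for $|x|>\frac12$, as $u_1(\infty)=1$. For $|x|<\frac12$ it would make $u$ single-valued around $\frac12$, where its exponents $z,z'$ are not integers. The same argument for the transposed kernel gives $G(a_j)\neq0$.

2. Theorem 3.1 takes the place of the general statement [BD, Theorem 6.5], with hypotheses on the kernel instead of on a Riemann–Hilbert problem. It also allows a constant term $A_\infty$ in $A(x)$, provided $f,g=O(r)$. Then (2.6) gains the term $A_\infty f$, and the left side of (2.5) gains $[A_\infty,Q]$, where $Q=\int Fg$ and $\partial_jQ=-C_j$. Consequently $\partial_jC_j$ gains $[A_\infty,C_j]$, and (3.2) gains $\operatorname{tr}A_\infty C_j$.

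## 4. Painlevé VI

We return to the kernel (0.1) on $J=(s,+\infty)$, $s>\frac12$.

**Theorem 4.1.** *For all admissible parameters, the function*

$$\sigma(s)=\big(s^2-\tfrac14\big)\frac{d\ln D(s)}{ds}-\nu_1^2s+\frac{\nu_3\nu_4}2$$

*satisfies*

$$-\sigma'\Big(\big(s^2-\tfrac14\big)\sigma''\Big)^2=\big(2(s\sigma'-\sigma)\sigma'-\nu_1\nu_2\nu_3\nu_4\big)^2-\prod_{i=1}^4(\sigma'+\nu_i^2), \tag{4.1}$$

*where*

$$\nu_1=\nu_2=\frac{z+z'+w+w'}2,\qquad \nu_3=\frac{z-z'+w-w'}2,\qquad \nu_4=\frac{z-z'-w+w'}2 .$$

**Remark 4.2.** In [BD, Theorem 7.1] this is proved for $\mathfrak s>0$, $|z+z'|<1$, $|w+w'|<1$. The removal of these restrictions is anticipated in Remarks 3.8 and 7.2 there. The last paragraph of our proof serves only for this extension.

*Proof of Theorem 4.1.* Suppose first that $\mathfrak s>0$. Let $\mathcal A,\mathcal B,\mathcal C$ be the residues at $\frac12,-\frac12,s$, and put

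$$\alpha=\operatorname{tr}\mathcal{AC},\qquad \beta=\operatorname{tr}\mathcal{BC},\qquad \kappa=\operatorname{tr}\mathcal C[\mathcal A,\mathcal B],\qquad h=\big(s^2-\tfrac14\big)(\ln D)'.$$

By (3.2), $h=(s+\frac12)\alpha+(s-\frac12)\beta$. By (3.1), $\alpha'=\kappa/(s+\frac12)$ and $\beta'=-\kappa/(s-\frac12)$. Therefore

$$h'=\alpha+\beta,\qquad 2(sh'-h)=\beta-\alpha,\qquad \big(s^2-\tfrac14\big)h''=-\kappa .$$

Taking the trace of the square of $\mathcal A+\mathcal B+\mathcal C=\operatorname{diag}(-\nu,\nu)$ gives

$$\operatorname{tr}\mathcal{AB}=\nu^2-\theta_+^2-\theta_-^2-h'.$$

We claim that $\kappa^2=2\operatorname{tr}(\alpha\mathcal B-\beta\mathcal A)^2$. This is clear if $\mathcal C=0$. Otherwise choose a basis in which $\mathcal C=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $\alpha=\mathcal A_{21}$, $\beta=\mathcal B_{21}$ and $\kappa=2(\alpha\mathcal B_{11}-\beta\mathcal A_{11})$. So $\alpha\mathcal B-\beta\mathcal A$ is triangular with diagonal entries $\pm\kappa/2$, which proves the claim. Expanding the square, we obtain

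$$\Big(\big(s^2-\tfrac14\big)h''\Big)^2=4\alpha\beta\,(h'-\nu^2)+4h'\,(\theta_+^2\beta+\theta_-^2\alpha). \tag{4.2}$$

This is (4.1) in other notation. Indeed, $\sigma'=h'-\nu^2$ and $2(s\sigma'-\sigma)=\beta-\alpha-\nu_3\nu_4$, so the right side of (4.1) equals

$$\begin{aligned}
&\big((\beta-\alpha)\sigma'-\nu_3\nu_4h'\big)^2-h'^2(\sigma'+\nu_3^2)(\sigma'+\nu_4^2)\\
&\qquad=-\sigma'\Big(4\alpha\beta\sigma'+h'\big((\nu_3+\nu_4)^2\beta+(\nu_3-\nu_4)^2\alpha\big)\Big).
\end{aligned}$$

Since $\nu_3\pm\nu_4=2\theta_\pm$, this is $-\sigma'$ times the right side of (4.2).

It remains to treat $-1<\mathfrak s<0$. In the notation of Lemma 1.1, the kernel (0.1) is given by $f=\rho\,(U,V)^t$ and $g=\lambda\rho\,(V,-U)$ with a constant $\lambda$. The argument above applies to any complex $p,q,\lambda$ and any $\mathfrak s>0$, wherever $D\ne0$, with $2\theta_+=p-q$ and $2\theta_-=\mathfrak s-p-q$. Fix $p,q,\lambda$ and multiply (4.1) by a power of $D$ to clear denominators. Both sides become holomorphic in $\mathfrak s$ on the connected domain $\operatorname{Re}\mathfrak s>-1$, $\mathfrak s\ne0$ (see the Appendix). Hence they agree throughout that domain. ∎

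## Appendix. Fredholm's formulas

The facts below are classical [Fr] and do not involve the differential equation for $f$. The determinant is

$$D(J)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{J^n}\det[K(x_i,x_k)]_{i,k=1}^n\,dx_1\cdots dx_n. \tag{A.1}$$

For a trace class operator with continuous kernel, this is the operator determinant.

If $K=O(r(x)r(y))$ with $r\in L^2(J)$, Hadamard's inequality bounds the $n$th term by $c^nn^{n/2}/n!$. For our kernels the bound is locally uniform when the endpoints and parameters move into the complex domain, so $D$ is analytic in them. For the ${}_2F_1$ kernel, the condition $r\in L^2$ means $\operatorname{Re}\mathfrak s>-1$.

If $D\ne0$, the resolvent $R(x,y)$ is Fredholm's first minor divided by $D$. It is smooth in $x,y\in\mathfrak X$ and in the endpoints, it is $O(r(x)r(y))$, and $R=K+KR=K+RK$. Termwise differentiation of (A.1) gives

$$\partial_j\ln D=\varepsilon_jR(a_j,a_j). \tag{A.2}$$

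Differentiating $F-KF=f$ gives $(1-K)\partial_jF=-\varepsilon_jK(\cdot,a_j)F(a_j)$, and similarly for $G$. Hence, at fixed $x$ and $y$,

$$\partial_jF(x)=-\varepsilon_jR(x,a_j)F(a_j),\qquad \partial_jG(y)=-\varepsilon_jG(a_j)R(a_j,y). \tag{A.3}$$
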